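\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}

\title[Connectedness of crystalline deformation rings]{Connectedness of certain 3-dimensional crystalline deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

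\begin{document}

\begin{abstract}
We give a short proof, using Wach modules, of T.~Liu's connectedness theorem for crystalline deformation rings of $G_{\Q_p}$ with Hodge--Tate weights $\{0,r,s\}$, where $2\le r\le p-2$ and $p+2\le s\le r+p-2$. The proof does not need the residual representation to be irreducible.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns 3-dimensional crystalline representations of $G_{\Q_p}$ whose Hodge--Tate weights $\bv=\{0,r,s\}$ lie in the range
\begin{equation}\label{eqn-generic}
2\le r\le p-2,\qquad p+2\le s\le r+p-2.
\end{equation}
Liu \cite[Thm.~1.1]{Liu} proved that the lifts of this kind of an irreducible mod $p$ representation form a connected space. He sorts the strongly divisible lattices into three types, descends their Kisin modules from a divided power ring by row operations, lists the reductions case by case, and then joins the lifts of different types by chains of families. We know of no other proof. The results of \cite{Bartlett}, \cite{BLHL}, \cite{PY} on the geometry of crystalline deformation spaces require, over $\Q_p$, weights in an interval of length at most $p$. The main theorem of \cite{BGK} allows all weights, but concerns the possible reductions rather than the components.

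We use Wach modules, and never compute a reduction. In a suitable basis, the Frobenius of every Wach module with weights $\bv$ is an invertible matrix times one explicit matrix $Q(x,y)$, where $xy=p$ (Theorem~\ref{thm-classification}). For such a Frobenius, the action of $\Gamma$ is governed by one equation between constant matrices, which Hensel's lemma solves in families (\S\ref{sec-gamma}). That equation also shows that the residual representation determines the reduction of the Wach module (\S\ref{sec-residual}). Hence any two lifts lie in a single family over a completion of $\cO[x,y,z]/(xy-p)$, which is a domain.

Here $\cO$ is the ring of integers of a finite extension $F/\Q_p$, with residue field $\F$. For a continuous $\bar\rho:G_{\Q_p}\to\GL_3(\F)$, let $R^{\square,\bv}_{\bar\rho}$ be the framed crystalline deformation ring of \cite{Kisin-pst}. It is the reduced $\cO$-flat quotient of the universal lifting ring $R^\square_{\bar\rho}$ whose points in finite extensions of $F$ are the crystalline lifts with weights $\bv$. For irreducible $\bar\rho$, let $R^{\bv}_{\bar\rho}$ be its unframed version.

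\begin{thm}[Theorem \ref{thm-deformation}]\label{thm-main}
Assume \eqref{eqn-generic}. Let $\rho:G_{\Q_p}\to\GL_3(\cO)$ be crystalline with Hodge--Tate weights $\{0,r,s\}$, and let $\bar\rho$ be its reduction. Then $R^{\square,\bv}_{\bar\rho}$ is a domain. In particular, if $\bar\rho$ is irreducible then $\Spec(R^{\bv}_{\bar\rho}[\frac1p])$ is connected.
\end{thm}

The last assertion is Liu's theorem. His tables of reductions are neither used nor reproved here. From $p$-adic Hodge theory we use only the existence of Kisin's rings, Fontaine's equivalence \cite{Fontaine}, and Berger's description of crystalline lattices \cite{Berger}. All three hold in every dimension and for all weights.

Several of the techniques have earlier sources. The passage to invariants under the torsion subgroup of $\Gamma$ comes from \cite{Fontaine}, \cite{Wach}. The construction of a family of Wach modules by prescribing Frobenius and finding the $\Gamma$-action by successive approximation follows Berger--Li--Zhu \cite{BLZ}. Our matrix $B$ and its equation are analogues of the truncated monodromy conditions of \cite{LLHLM}, \cite{BLHL}. The fact that its eigenvalues recover the weights modulo $p$ is in the spirit of \cite{GL}, \cite{BGK}. The bound on poles in Lemma~\ref{lem-unique} is the usual one for Kisin varieties \cite{Kisin-ffgs}.

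\subsection{Notations}
The cyclotomic character $\chi$ has Hodge--Tate weight $1$, and $\varpi$ is a uniformizer of $\cO$. We assume \eqref{eqn-generic} throughout, so that $p\ge7$ and
\begin{equation}\label{eqn-bounds}
2\le s-p<r\le p-2,\qquad 2\le s-r\le p-2,\qquad s<2p-2 .
\end{equation}
Diagonal matrices are written $[a_1,a_2,a_3]$, and $\eps_{ij}$ are the matrix units. We put $\mu=[0,r,s]$ and $f^\mu=[1,f^r,f^s]$.

A \emph{coefficient ring} is a complete noetherian local flat $\cO$-algebra $(\Lambda,\fm)$ with finite residue field. A bar denotes reduction modulo $\fm$. Put $\fS_\Lambda=\Lambda[\![u]\!]$, $\fS=\fS_\cO$ and $E=u+p$. For a matrix $X$ of series in $u$, we write $X_n$ for the coefficient of $u^n$. As $E$ is not a zero divisor modulo $p$, inside $\Lambda[\frac1p][\![u]\!]$ we have
\begin{equation}\label{eqn-intersection}
\fS_\Lambda[\tfrac1p]\cap\fS_\Lambda[\tfrac1E]=\fS_\Lambda .
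\end{equation}

\section{Classification of Wach Modules}

\subsection{Summary from \cite{Fontaine} and \cite{Berger}}
Write $\Gamma=\Gal(\Q_p(\zeta_{p^\infty})/\Q_p)=\Delta\times\gamma^{\Z_p}$, where $\Delta$ has order $p-1$ and $\chi(\gamma)=1+p$. Let $\varphi$ and $g\in\Gamma$ act on $\Z_p[\![\pi]\!]$ by $\varphi(\pi)=(1+\pi)^p-1$ and $g(\pi)=(1+\pi)^{\chi(g)}-1$. Put
$$q=\varphi(\pi)/\pi,\qquad u=-\prod_{\delta\in\Delta}\delta(\pi).$$
The lowest term of a $\Delta$-invariant series has degree divisible by $p-1$, and $u$ is $\pi^{p-1}$ times a unit. So $\Z_p[\![\pi]\!]^\Delta=\Z_p[\![u]\!]$. The series $E=u+p$ vanishes at $\pi=\zeta_p-1$ and has constant term $p$, so it is $q$ times a unit. The ideal $(q)$ is $\Gamma$-stable, since $g(\pi)/\pi$ is a unit. Therefore
\begin{equation}\label{eqn-units}
\varphi(u)\in uE^{p-1}\,\Z_p[\![u]\!]^\times,\qquad \gamma(E)\in E\,\Z_p[\![u]\!]^\times .
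\end{equation}
Also $\varphi(u)\equiv u^p \bmod p$. Set $\lambda=(1+p)^{p-1}$ and $\kappa=(1-\lambda)/p\in\Z_p^\times$. Comparing lowest terms in $\pi$ gives the first two of the following congruences, and the third follows from the second:
\begin{equation}\label{eqn-first-order}
\varphi(u)\equiv p^{p-1}u,\qquad \gamma(u)\equiv\lambda u,\qquad E/\gamma(E)\equiv1+\kappa u \pmod{u^2}.
\end{equation}

For a coefficient ring $\Lambda$, extend $\varphi$ and $\gamma$ to $\fS_\Lambda$ continuously and $\Lambda$-linearly. A \emph{Wach module over $\Lambda$} is a finite free $\fS_\Lambda$-module $N$ with commuting semilinear operators $\varphi$ and $\gamma$, such that $\gamma$ is trivial on $N/uN$ and $N/\fS_\Lambda\varphi(N)$ is killed by a power of $E$. To a basis $e$ of $N$ we attach matrices $P,G$ over $\fS_\Lambda$ and $B$ over $\Lambda$ by
$$\varphi(e)=eP,\qquad\gamma(e)=eG,\qquad G\equiv1+\kappa uB\pmod{u^2}.$$
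The commutation of $\varphi$ and $\gamma$ means that $G\gamma(P)=P\varphi(G)$. The matrices of another basis $e'=eH$ satisfy
\begin{equation}\label{eqn-change}
HP'=P\varphi(H),\qquad HG'=G\gamma(H).
\end{equation}

On the finite module $N/(\fm^n,u^n)N$, the operator $\gamma$ has $p$-power order, because it acts on the $u$-adic graded pieces by powers of $\lambda$. So $\gamma^{\Z_p}$ acts continuously on $N$. Letting $\Delta$ act on the first factor makes $(\Lambda/\fm^n)(\!(\pi)\!)\otimes_{\fS_\Lambda}N$ an \'etale $(\varphi,\Gamma)$-module. Recall that Fontaine \cite{Fontaine} gives an exact equivalence between torsion \'etale $(\varphi,\Gamma)$-modules and continuous representations of $G_{\Q_p}$ on finite abelian $p$-groups. Being exact, it commutes with tensor products by finite $\Lambda/\fm^n$-modules, and so preserves flatness over $\Lambda/\fm^n$. Apply it, pass to the limit over $n$, and dualize. This gives a representation $T^*(N)$ of $G_{\Q_p}$ on a free $\Lambda$-module of the same rank as $N$, compatible with change of $\Lambda$.

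\begin{thm}[{\cite[Prop.~III.4.2, Thm.~III.4.4]{Berger}}]\label{thm-Berger}
The functor $T^*$ is an anti-equivalence from Wach modules over $\cO$ to $G_{\Q_p}$-stable $\cO$-lattices in crystalline $F$-representations with non-negative Hodge--Tate weights. The weights of $T^*(N)$ are the jumps of the filtration induced on $(N/uN)[\frac1p]$ by
$$\Fil^i=\{v\in N[\tfrac1p] : \varphi(v)\in E^iN[\tfrac1p]\}.$$
\end{thm}

Berger states this over $\Z_p[\![\pi]\!]$, with $q$ in place of $E$ and with $\Gamma$ acting trivially modulo $\pi$. Coefficients in $\cO$ are added by functoriality, as in \cite{BLZ}. Averaging over $\Delta$ preserves each $\Fil^i$ and changes nothing modulo $\pi$, so it turns a basis into a $\Delta$-invariant basis. Thus taking $\Delta$-invariants gives the form stated above.

By the weights $h_i$ of $N$ we mean those of $T^*(N)$. As $E$ is prime in $\fS$, $\det P$ is a unit times a power of $E$. The theorem, applied to the top exterior power of $N$, shows that the exponent is $\sum h_i$.

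\subsection{Matrices of Frobenius}
From now on all Wach modules have rank $3$. Put
$$\eta=\frac{E^s-u^{s-p}\varphi(u)}{p}.$$
The numerator is divisible by $p$ and by $E^{p-1}$, so $\eta\in E^{p-1}\Z_p[\![u]\!]$. For $x,y\in\Lambda$ with $xy=p$, define
$$Q=Q(x,y)=\begin{pmatrix} y&0&-\varphi(u)\\ 0&E^r&0\\ u^{s-p}&0&x\eta\end{pmatrix}\in\rM_3(\fS_\Lambda).$$
The four corners form a matrix of determinant $E^s$. Hence $\det Q=E^{r+s}$ and $E^sQ^{-1}\in\rM_3(\fS_\Lambda)$. Over $\fS_\Lambda[\frac1p]$ we have
\begin{equation}\label{eqn-factor}
Q=UE^\mu\varphi(Y)^{-1},\qquad U=[y,1,y^{-1}]+u^{s-p}\eps_{31},\qquad Y=1+y^{-1}u\eps_{13},
\end{equation}
with $\det U=\det Y=1$. Call a basis of a Wach module over $\Lambda$ \emph{standard, with parameter $(x,y)$}, if
$$xy=p,\qquad B_{13}=x,\qquad P=XQ(x,y)\ \text{ for some }X\in\GL_3(\fS_\Lambda).$$

Let $N$ be a Wach module over $\cO$ with weights $\bv$. Call a basis $e=(e_1,e_2,e_3)$ \emph{adapted} if $e_2\in\Fil^r+uN[\frac1p]$ and $e_3\in\Fil^s+uN[\frac1p]$. Such bases exist, since the filtration cuts out a flag of direct summands in $N/uN$.

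\begin{thm}\label{thm-classification}
Let $N$ be a Wach module over $\cO$.
\begin{enumerate}
\item Suppose that $N$ has weights $\bv$, and let $e$ be an adapted basis. Then the adapted basis $(e_1,e_2,e_3+cue_1)$ is standard for at least two values of $c\in\{0,1,2\}$.
\item Conversely, if $N$ has a standard basis then it has weights $\bv$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{eqn-first-order} and \eqref{eqn-change}, replacing $e_3$ by $e_3+cue_1$ replaces $B_{13}$ by $B_{13}-pc$. This lies in $p\varpi\cO$ for at most one of the three values of $c$, and otherwise it divides $p$. So it suffices to show that an adapted basis $e$ is standard whenever $x:=B_{13}$ divides $p$. Put $y=p/x$.

By \eqref{eqn-units}, the submodule $\Fil^i$ is $\gamma$-stable and $u\Fil^i\subset\Fil^{i+p-1}$. Since $r\le p-1$, we get $uN[\frac1p]\subset\Fil^r$, and so $e_2,e_3\in\Fil^r$. Since $s\le r+p-1$, it follows that $\Fil^s$ contains $ue_2$, $ue_3$ and $u^2N[\frac1p]$. The operator $\gamma-\lambda$ preserves $\Fil^s$ and maps $uN[\frac1p]$ into $u^2N[\frac1p]$. Hence $(\gamma-\lambda)e_3\in\Fil^s$. But
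$$(\gamma-\lambda)e_3\equiv\kappa\,(pe_3+xue_1+B_{23}ue_2+B_{33}ue_3)\pmod{u^2N}.$$
Therefore
\begin{equation}\label{eqn-fil}
e_2\in\Fil^r,\qquad e_3+y^{-1}ue_1\in\Fil^s .
\end{equation}
As $\varphi(eY)=eP\varphi(Y)$, \eqref{eqn-fil} says exactly that $P\varphi(Y)E^{-\mu}$ has entries in $\fS[\frac1p]$. Then so does $X:=PQ^{-1}=P\varphi(Y)E^{-\mu}U^{-1}$. The entries of $X$ also lie in $\fS[\frac1E]$, hence in $\fS$ by \eqref{eqn-intersection}. Finally $\det X=\det P/E^{r+s}$ is a unit.

(2) For a standard basis we have $P\varphi(Y)E^{-\mu}=XU$, so \eqref{eqn-fil} holds. Thus the weights $0\le h_1\le h_2\le h_3$ satisfy $h_2\ge r$ and $h_3\ge s$. Their sum is $r+s$ by the formula for $\det P$, so they are $0,r,s$.
\end{proof}

\section{The Action of \texorpdfstring{$\Gamma$}{Gamma} and Liftings}\label{sec-gamma}

\subsection{The matrix of \texorpdfstring{$\gamma$}{gamma}}
Let $\Lambda$ be a coefficient ring, and let $x,y\in\Lambda$ satisfy $xy=p$. Put $D=[y,p^r,p^s/y]$. For $C\in\rM_3(\Lambda)$ with $C_{13}=0$, put
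$$\ell(C)=p^{p-1}DCD^{-1}.$$
This map multiplies $C_{12}$ by $yp^{p-1-r}$ and $C_{23}$ by $yp^{p-1-(s-r)}$. For $i\ge j$ it multiplies $C_{ij}$ by a multiple of $p^{p-1}$, as each diagonal entry of $D$ divides the next. By \eqref{eqn-bounds}, \emph{all coefficients of the linear map $\ell$ lie in $p\Lambda$}.

\begin{prop}\label{prop-gamma}
Let $P=XQ(x,y)$ with $X\in\GL_3(\fS_\Lambda)$, and let $B=C+x\eps_{13}\in\rM_3(\Lambda)$ with $C_{13}=0$. There exists $G\in\rM_3(\fS_\Lambda)$ with $G\equiv1+\kappa uB \bmod u^2$ and $G\gamma(P)=P\varphi(G)$ if and only if
\begin{equation}\label{eqn-key}
B=X_0\bigl(\mu+\ell(C)\bigr)X_0^{-1}+pX_1X_0^{-1}.
\end{equation}
In that case $G$ is unique, and $\bar B$ has the three distinct eigenvalues $0,r,s\in\F_p$.
\end{prop}

\begin{proof}
Write $\Psi(C)$ for the right side of \eqref{eqn-key}. We look for fixed points of $\Phi(G)=P\varphi(G)\gamma(P)^{-1}$ in the set $\cG=1+\kappa uB+u^2\rM_3(\fS_\Lambda)$. For $G\in\cG$, \eqref{eqn-factor} gives
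$$\Phi(G)=(XU)\,M\,\gamma(XU)^{-1},\qquad M=E^\mu\varphi(K)\gamma(E)^{-\mu},\qquad K=Y^{-1}G\gamma(Y).$$
Since $(\lambda-1)y^{-1}=-\kappa x$, we have $K\equiv1+\kappa uC\bmod u^2$.

We first check that $\Phi(G)$ is integral. Up to a unit, $M_{ij}$ is $E^{\mu_{ii}-\mu_{jj}}\varphi(K_{ij})$. In $\fS_\Lambda[\frac1p]$ the entries $K_{12}$, $K_{23}$, $K_{13}$ are divisible by $u$, $u$, $u^2$. So their images under $\varphi$ are divisible by $E^{p-1}$, $E^{p-1}$, $E^{2p-2}$, which cancel the denominators $E^r$, $E^{s-r}$, $E^s$. Thus $M$, and hence $\Phi(G)$, has entries in $\fS_\Lambda[\frac1p]$. By its definition $\Phi(G)$ also has entries in $\fS_\Lambda[\frac1E]$. So $\Phi(G)\in\rM_3(\fS_\Lambda)$ by \eqref{eqn-intersection}.

Next we compute modulo $u^2$ in $\Lambda[\frac1p][\![u]\!]$. By \eqref{eqn-first-order} and $s-p\ge2$,
\begin{gather*}
M\equiv1+\kappa u\,(\mu+p^{p-1}p^\mu Cp^{-\mu}),\qquad U\equiv\gamma(U)\equiv[y,1,y^{-1}],\\
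X\gamma(X)^{-1}\equiv1+\kappa u\,pX_1X_0^{-1}.
\end{gather*}
Hence $\Phi(G)\equiv1+\kappa u\Psi(C)$. So \eqref{eqn-key} is necessary for a fixed point, and it implies $\Phi(\cG)\subset\cG$.

Finally, for $H\in\rM_3(\fS_\Lambda)$ we have
$$\Phi(G+u^2H)-\Phi(G)=u^2\,P\varphi(H)\cdot\bigl((\varphi(u)/u)^2\gamma(P)^{-1}\bigr).$$
The last factor lies in $E\,\rM_3(\fS_\Lambda)$, because $s<2p-2$. The maximal ideal $\fn$ of $\fS_\Lambda$ contains $E$ and is $\varphi$-stable. So when \eqref{eqn-key} holds, $\Phi$ is an $\fn$-adic contraction of $\cG$, and it has a unique fixed point. Reducing \eqref{eqn-key} gives $\bar B=\bar X_0\bar\mu\bar X_0^{-1}$, which proves the last assertion.
\end{proof}

\subsection{Lifting Wach modules}

\begin{prop}\label{prop-lift}
Let $f:\Lambda\to\Lambda'$ be a surjection of coefficient rings, and let $x,y\in\Lambda$ satisfy $xy=p$. A Wach module over $\Lambda'$ with a standard basis of parameter $(f(x),f(y))$ lifts to a Wach module over $\Lambda$ with a standard basis of parameter $(x,y)$.
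\end{prop}

\begin{proof}
Let $X'$ and $B'=C'+f(x)\eps_{13}$ be the matrices of the given module. By the existence and uniqueness in Proposition~\ref{prop-gamma}, it suffices to lift $(X',C')$ to a solution of \eqref{eqn-key} over $\Lambda$.

The matrix $\bar B'$ has distinct eigenvalues, so it does not commute with the nilpotent matrix $\eps_{31}$. We may therefore choose $Z\in\rM_3(\Lambda)$ with
\begin{equation}\label{eqn-Z}
(\bar B'\bar Z-\bar Z\bar B')_{13}=\tr\bigl((\eps_{31}\bar B'-\bar B'\eps_{31})\bar Z\bigr)\ne0 .
\end{equation}
Take any lift $X\in\GL_3(\fS_\Lambda)$ of $X'$, and again write $\Psi(C)$ for the right side of \eqref{eqn-key}. For $w\in\fm$, the pair $((1+wZ)X,C)$ solves \eqref{eqn-key} if and only if
$$(C+x\eps_{13})(1+wZ)-(1+wZ)\Psi(C)=0 .$$
These are nine polynomial equations in nine unknowns, namely $w$ and the eight free entries of $C$. Modulo $\fm$, the polynomial $\Psi$ is the constant $\bar B'$. So $(w,C)=(0,\bar C')$ is a solution modulo $\fm$, and the differential there is
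$$(\dot w,\dot C)\longmapsto\dot C+\dot w\,(\bar B'\bar Z-\bar Z\bar B').$$
This is bijective by \eqref{eqn-Z}. By Hensel's lemma the solution lifts uniquely to $\Lambda$, and likewise to $\Lambda'$. The lift to $\Lambda'$ is $(0,C')$, so the lift to $\Lambda$ maps to $(0,C')$, as required.
\end{proof}

\section{Residual Representations and Deformation Rings}\label{sec-residual}

\subsection{Wach modules modulo \texorpdfstring{$\varpi$}{the uniformizer}}
Let $N,N'$ be Wach modules over $\cO$ with weights $\bv$, and fix an isomorphism $T^*(N)/\varpi\simeq T^*(N')/\varpi$. By Fontaine's equivalence, after taking $\Delta$-invariants, it identifies $\bar N[\frac1u]$ with $\bar N'[\frac1u]$, compatibly with $\varphi$ and $\gamma$.

\begin{lemma}\label{lem-unique}
Under this identification, $\bar N=\bar N'$.
\end{lemma}

\begin{proof}
Choose standard bases $e,e'$, and write $\bar e'=\bar eH$ with $H\in\GL_3(\F(\!(u)\!))$. Suppose that $H$ has a pole of order $n\ge1$. We have $\varphi(H)=\bar P^{-1}H\bar P'$, and $u^s\bar P^{-1}$ is integral. So $pn\le n+s$, and $s<2p-2$ forces $n=1$.

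Modulo $p$, \eqref{eqn-first-order} gives $\gamma(u^{-1})\in u^{-1}+\kappa+u\F[\![u]\!]$. Comparing constant terms in $\bar G\gamma(H)=H\bar G'$, we find
$$(\bar B+1)H_{-1}=H_{-1}\bar B'.$$
By Proposition~\ref{prop-gamma}, the eigenvalues of $\bar B+1$ are $1,r+1,s+1$, and those of $\bar B'$ are $0,r,s$. These sets are disjoint, since by \eqref{eqn-bounds} none of $r$, $s-r$, $s$ is $\pm1$ modulo $p$. So $H_{-1}=0$, a contradiction. Thus $\bar N'\subset\bar N$, and the other inclusion follows by symmetry.
\end{proof}

\begin{lemma}\label{lem-match}
There are standard bases $e$ of $N$ and $e'$ of $N'$ with $\bar e=\bar e'$. For such bases, $(x,y,X,G)\equiv(x',y',X',G')\bmod\varpi$.
\end{lemma}

\begin{proof}
Start with standard bases $e,e'$, which are adapted by \eqref{eqn-fil}. The three columns of $\bar Q$ have $u$-adic orders $\le s-p$, $=r$ and $\ge p-1$. As $\bar X$ is invertible, the vectors $\varphi(\bar e_1),\varphi(\bar e_2),\varphi(\bar e_3)\in\bar N$ have orders $<r$, $=r$ and $>r$. Also $\varphi(u\bar N)\subset u^p\bar N$. So the kernels of
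$$\varphi:\bar N/u\bar N\to\bar N/u^r\bar N\qquad\text{and}\qquad\varphi:\bar N/u\bar N\to\bar N/u^{r+1}\bar N$$
are $\langle\bar e_2,\bar e_3\rangle$ and $\langle\bar e_3\rangle$. The same holds for $\bar e'$, which is a basis of $\bar N$ by Lemma~\ref{lem-unique}. Hence $\bar e'=\bar e\bar H$ for some $H\in\GL_3(\fS)$ with $H_0$ lower triangular. Then $eH$ and $e'$ are adapted bases with the same reduction. In Theorem~\ref{thm-classification}(1), some $c\in\{0,1,2\}$ works for both. This proves the first assertion.

If $\bar e=\bar e'$, then $\bar P=\bar P'$ and $\bar G=\bar G'$, and in particular $\bar x=\bar x'$. Put $Q'=Q(x',y')$. The matrix $\bar Q\bar Q'^{-1}=\bar X^{-1}\bar X'$ is integral, and its $(1,3)$-entry is $(\bar y-\bar y')u^{p-s}$. As $s>p$, we get $\bar y=\bar y'$. So $\bar Q=\bar Q'$ and $\bar X=\bar X'$.
\end{proof}

\subsection{Deformation rings}

\begin{thm}\label{thm-deformation}
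Assume \eqref{eqn-generic}. Let $\rho:G_{\Q_p}\to\GL_3(\cO)$ be crystalline with Hodge--Tate weights $\{0,r,s\}$, and let $\bar\rho$ be its reduction. Then $R^{\square,\bv}_{\bar\rho}$ is a domain. In particular, if $\bar\rho$ is irreducible then $\Spec(R^{\bv}_{\bar\rho}[\frac1p])$ is connected.
\end{thm}

\begin{proof}
Write $R=R^{\square,\bv}_{\bar\rho}$, which is nonzero because of $\rho$. We claim that any two closed points of $\Spec R[\frac1p]$ lie in a common irreducible subset. The formation of $R$ commutes with finite extension of $F$, so we may assume that the two points are lifts $\sigma,\sigma':G_{\Q_p}\to\GL_3(\cO)$ of $\bar\rho$.

Let $N,N'$ be their Wach modules, and apply Lemma~\ref{lem-match} to the equality $\bar\sigma=\bar\sigma'$. It shows that $N\times_{\bar N}N'$ is a Wach module over the coefficient ring $\Lambda'=\cO\times_\F\cO$, with a standard basis of parameter $((x,x'),(y,y'))$. Its Galois representation is $(\sigma,\sigma')$. Consider the surjection
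$$\cO[\mathsf x,\mathsf y,\mathsf z]/(\mathsf x\mathsf y-p)\to\Lambda',\qquad \mathsf x\mapsto(x,x'),\quad \mathsf y\mapsto(y,y'),\quad \mathsf z\mapsto(0,\varpi).$$
Let $\Lambda$ be the completion of the source at the preimage of the maximal ideal of $\Lambda'$. It is a coefficient ring with residue field $\F$, and it surjects onto $\Lambda'$.

The ring $\Lambda$ is a domain. Indeed, if $x$ or $y$ is a unit, then $\Lambda$ is a power series ring in two variables over $\cO$. Otherwise it is the quotient of the factorial ring $\cO[\![\mathsf x,\mathsf y,\mathsf z]\!]$ by $\mathsf x\mathsf y-p$. If this element were a product of two non-units, one of them would be $\mathsf x$ times a unit modulo $\varpi$. The quotient by that factor would be $\cO[\![\mathsf y,\mathsf z]\!]$, and $\mathsf y$ would divide $p$ in this ring, which is absurd.

By Proposition~\ref{prop-lift}, $N\times_{\bar N}N'$ lifts to a Wach module $N_\Lambda$ over $\Lambda$ with a standard basis. Lift the basis of $(\sigma,\sigma')$ to a basis of $T^*(N_\Lambda)$. This defines a map $R^\square_{\bar\rho}\to\Lambda$ through which both $\sigma$ and $\sigma'$ factor. Each closed point of $\Spec\Lambda[\frac1p]$ comes from a map $\Lambda\to\cO_{F'}$ with $F'/F$ finite. By Theorems~\ref{thm-Berger} and~\ref{thm-classification}(2) over $\cO_{F'}$, the corresponding lift is crystalline with weights $\bv$. Since $\Lambda[\frac1p]$ is a Jacobson domain containing $\Lambda$, an element of $\Lambda$ vanishing at all these points is zero. Hence $R^\square_{\bar\rho}\to\Lambda$ factors through $R$. The image of $\Spec\Lambda[\frac1p]$ in $\Spec R[\frac1p]$ is irreducible and contains $\sigma$ and $\sigma'$. This proves the claim.

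The scheme $\Spec R[\frac1p]$ is noetherian and Jacobson, so each irreducible component has a closed point lying on no other component. By the claim there is only one component. As $R$ is reduced and $\cO$-flat, it is a domain. Finally, when $\bar\rho$ is irreducible, $R$ is a power series ring over the unframed ring $R^{\bv}_{\bar\rho}$. So $R^{\bv}_{\bar\rho}[\frac1p]$ is a domain too, and its spectrum is connected.
\end{proof}

\end{document}
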